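\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\plov}{\operatorname{plov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Top}{\mathrm{top}}

\begin{document}

\title[A lower bound for $\mathrm{plov}$ of rational maps]{A lower bound for polynomial volume growth of rational maps of arbitrary entropy}
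\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a normal projective variety in any characteristic, or a dominant meromorphic self-map of a compact K\"ahler manifold. Suppose that its largest dynamical degree $\Lambda$ occurs exactly in codimensions $a,\dots,a+\ell$, with $\ell\ge1$, and let $k$ be the polynomial growth rate of $\deg_{a+1}(f^n)/\Lambda^n$. We prove that the volumes of the iterate graphs, divided by $\Lambda^n$, have polynomial growth rate
\[
\mathrm{plov}(f)\ge \ell+\sum_{j\ge0}\max\{k-2j,0\}\ge \ell+\frac{k(k+2)}{4}.
\]
The first inequality is sharp for every integer $0\le k\le 2\ell-2$. Hu and Jiang proved this bound for automorphisms of zero entropy, and we remove both hypotheses. The result comes from a family of sharp inequalities which hold for every iterate and involve the degrees in all codimensions $a+1,\dots,a+\ell$. For surjective endomorphisms we further show that $\mathrm{plov}(f)$ never lies strictly between $(\ell-1)^2+1$ and $\ell^2$. This proves the Second Gap Principle conjectured by Hu and Jiang, in every characteristic and without any assumption on the entropy.
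\end{abstract}

\maketitle

\section{Introduction}

In this paper, $(X,H)$ is one of the following: a normal projective variety over an algebraically closed field $\bk$ of any characteristic, with an ample $\bR$-divisor class; or a compact K\"ahler manifold with a K\"ahler class. In the second case, ``rational'' means ``meromorphic''. Put $d=\dim X$.

Let $f\colon X\dashrightarrow X$ be a dominant rational map. For $0\le i\le d$, the \emph{$i$-th degree} $\deg_i(f^n)$ is the intersection number $(f^n)^*H^i\cdot H^{d-i}$, computed on the graph of $f^n$. The \emph{dynamical degrees}
\[
\lambda_i\coloneqq\lim_{n\to\infty}\deg_i(f^n)^{1/n}
\]
exist and form a log-concave sequence; see \cite{DS04,DS05,Dang20,Truong20}. So there are integers $a\le b$ such that
\[
\lambda_0<\dots<\lambda_a=\dots=\lambda_b>\dots>\lambda_d .
\]
We write
\[
\Lambda\coloneqq\lambda_a,\qquad \ell\coloneqq b-a .
\]
The map has \emph{zero entropy} if $\Lambda=1$. In that case $a=0$ and $\ell=d$.

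The \emph{$n$-th iterate graph} $\Gamma_n\subseteq X^n$ is the closure of the set of orbit segments $(x,f(x),\dots,f^{n-1}(x))$. Its volume $\Vol(\Gamma_n)$ is its degree with respect to the sum of the pullbacks of $H$ from the $n$ factors. By the work of Gromov \cite{Gromov03} and Dinh--Sibony \cite{DS04,DS05}, this volume grows at the exponential rate $\Lambda$. We study the next term, the \emph{polynomial volume growth}
\[
\plov(f)\coloneqq\limsup_{n\to\infty}\frac{\log\bigl(\Vol(\Gamma_n)/\Lambda^n\bigr)}{\log n}.
\]
We compare it with the corresponding quantities for degrees. For $0\le i\le\ell$, set
\[
\delta_i(n)\coloneqq\max_{0\le m\le n}\frac{\deg_{a+i}(f^m)}{\Lambda^m},
\qquad
k_i\coloneqq\limsup_{n\to\infty}\frac{\log\delta_i(n)}{\log n},
\]
and put $k\coloneqq k_1$ when $\ell\ge1$.

For automorphisms of zero entropy, $\plov$ was introduced by Cantat and Paris-Romaskevich \cite{CPR21}. Up to adding one, it is the Gelfand--Kirillov dimension of a twisted homogeneous coordinate ring \cite{Keeler00,LOZ25}. For such maps $k$ is even and $\deg_1(f^n)\asymp n^k$. Keeler \cite{Keeler00} showed that $\plov(f)\ge d+k$, and Lin--Oguiso--Zhang \cite{LOZ25} that $\plov(f)\ge d+2k-2$. Hu and Jiang proved $\plov(f)\le d^2$ in \cite{HJ25}. In \cite[Theorem~1.1]{HJ26a} they established, for zero-entropy automorphisms of normal projective varieties, the sharp statements
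\begin{equation}\label{eq:HJ}
\plov(f)\ge d+\frac{k(k+2)}4,\qquad\qquad k=2d-2\iff\plov(f)=d^2 .
\end{equation}
Their proof uses the logarithm of a unipotent power of $f^*$ on the N\'eron--Severi space. A rational map has no such operator, since $(f^n)^*\ne(f^*)^n$ in general.

Recent work outside this setting concerns upper bounds. The inequality $k_i\le 2i(\ell-i)$ was proved by Hu--Jiang \cite{HJ26b} for surjective endomorphisms and by Hu \cite{Hu26} for all dominant rational maps. Hu deduced that $\plov(f)\le(\ell^3+2\ell)/3$, and that $\Vol(\Gamma_n)\asymp\Lambda^n$ if $\ell=0$. We therefore assume from now on that $\ell\ge1$.

Our first theorem extends both parts of \eqref{eq:HJ} to all dominant rational maps. It does not assume that $k$ is an integer, or that the degrees grow regularly.

\begin{theorem}\label{thm:main}
Let $f$ be a dominant rational self-map of $X$ with $\ell\ge 1$. Then
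\begin{equation}\label{eq:main}
\plov(f)\ \ge\ \ell+\sum_{j\ge0}\max\{k-2j,0\}\ \ge\ \ell+\frac{k(k+2)}4 ,
\end{equation}
and
\[
k=2\ell-2\iff\plov(f)=\ell^2 .
\]
Over any uncountable $\bk$, for every $\ell\ge1$ and every integer $0\le k\le 2\ell-2$, the first inequality in \eqref{eq:main} is an equality for some birational map.
\end{theorem}

For an integer $k$ the sum in \eqref{eq:main} is $\lfloor (k+1)^2/4\rfloor$. The second inequality is strict unless $k$ is an even integer.

Theorem~\ref{thm:main} is the case $i=1$ of the next result, which holds at each time $n$ and uses the intermediate degrees as well.

\begin{theorem}\label{thm:all-n}
Let $f$ be a dominant rational self-map of $X$ with $\ell\ge1$. There is a constant $C>0$ such that for all integers $n\ge1$ and $1\le i\le p\le\ell$,
\[
C^{-1}\,n^{\ell-p(p-i)}\,\delta_i(n)^{p/i}
\ \le\ \frac{\Vol(\Gamma_n)}{\Lambda^n}\ \le\
C\,n^{\ell}\prod_{j=1}^{\ell-1}\min\{n^{2j},\delta_1(n)\}.
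\]
In particular,
\begin{equation}\label{eq:ip}
\plov(f)\ge \ell+\frac{p}{i}\,k_i-p(p-i).
\end{equation}
Over any uncountable $\bk$ and for every pair $1\le i\le p$, equality holds in \eqref{eq:ip} for some birational map in dimension $i+p$.
\end{theorem}

The upper estimate is needed for the equivalence in Theorem~\ref{thm:main}. It contains the bound $O(n^{\ell^2}\Lambda^n)$ expected in \cite[Section~5]{Hu26}.

\begin{remark}
The proof has two steps. Write $H_m=(f^m)^*H$. We first intersect with $a$ classes from the distant future and $d-b$ classes from the distant past. In the limit this gives a shift-invariant form $\Psi$ of degree $\ell$, which we call the \emph{central form}. It satisfies the Hodge index theorem, and it computes $\Vol(\Gamma_n)/\Lambda^n$ and the $\delta_i(n)$ up to bounded factors; see Theorem~\ref{thm:central}.

We then compare the average $M_n$ of $H_0,\dots,H_{n-1}$ with $H_0$. The successive ratios $\rho_1\ge\dots\ge\rho_\ell$ of their mixed products behave like the eigenvalues of one Hermitian form with respect to another. The key estimate is
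\[
\rho_p=O(n^2\rho_{p+1});
\]
see Theorem~\ref{thm:ratios}. Informally, a larger gap would single out a dominant subspace for each $H_m$, and these subspaces would move too slowly to fill the whole space in $n$ steps. We use three arguments of Hu \cite{Hu26}, namely Corollary~\ref{cor:cross} and Lemmas~\ref{lem:break} and~\ref{lem:poly}, and we prove them in the form that we need.
\end{remark}

For morphisms, the same estimate restricts the possible values of $\plov$. For zero-entropy automorphisms with $d\ge4$, Hu and Jiang excluded all values strictly between $d(d-2)+2\lfloor d/4\rfloor$ and $d^2$. Their \emph{Second Gap Principle} \cite[Conjecture~1.9]{HJ26a} predicts that the gap begins at $(d-1)^2+1$, and they verified it for $d\le7$. We prove it in all dimensions and for any entropy.

\begin{theorem}\label{thm:gap}
Let $f$ be a surjective endomorphism of $X$ with $\ell\ge2$. Then $k$ is an even integer, and there are positive integers $t_0,\dots,t_{k/2}$ with sum $\ell$ such that
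\[
\plov(f)=\sum_{j=0}^{k/2}(2j+1)t_j,\qquad \Vol(\Gamma_n)\asymp n^{\plov(f)}\Lambda^n .
\]
Moreover, $\plov(f)\notin\bigl((\ell-1)^2+1,\ \ell^2\bigr)$, and
\[
k=2\ell-4\iff\plov(f)=(\ell-1)^2+1 .
\]
\end{theorem}

As an application we settle the case $d=5$, $k=4$, which was left open at the end of \cite{HJ26a}.

\begin{corollary}\label{cor:five}
Let $f$ be a surjective endomorphism of $X$ with $\ell=5$, for instance a zero-entropy automorphism in dimension $5$. Then
\[
\plov(f)=
\begin{cases}
5 & \text{if } k=0;\\
7\ \text{ or }\ 9 & \text{if } k=2;\\
11\ \text{ or }\ 13 & \text{if } k=4;\\
17 & \text{if } k=6;\\
25 & \text{if } k=8.
\end{cases}
\]
Each of these values occurs for an automorphism of an abelian fivefold.
\end{corollary}

We do not determine all values of $\plov$ for endomorphisms with $\ell\ge6$, nor do we prove that $k$ or $\plov$ is an integer for a general rational map; see Question~\ref{question}.

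\section{Lorentzian forms}\label{sec:Lorentz}

This section collects the consequences of the Hodge index theorem that we need. We state them abstractly, as in \cite{BH20,HJ26b}, because they will be applied to limits of intersection forms.

\subsection{Basic inequalities}

\begin{definition}
Let $\cC$ be a convex cone, not containing $0$, which spans a real vector space $V$. A symmetric $r$-linear form $(D_1,\dots,D_r)\mapsto D_1\cdots D_r$ on $V$ is \emph{Lorentzian} if it is positive on $\cC^r$ and if, when $r\ge2$, fixing any $r-2$ arguments in $\cC$ gives a bilinear form with no positive definite plane.
\end{definition}

Fixing some arguments in $\cC$ gives a Lorentzian form of lower degree, called a \emph{contraction}. A pointwise limit of Lorentzian forms is Lorentzian provided that it is positive on $\cC^r$.

We write $B\le A$ if $B\cdot D_2\cdots D_r\le A\cdot D_2\cdots D_r$ for all $D_j\in\cC$. This relation passes to contractions and to limits. For numbers and for classes, $B\lesssim A$ means that $B\le CA$ for a constant $C$, and $\asymp$ means that this holds in both directions.

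Part (2) below is a reverse Khovanskii--Teissier inequality. See \cite{Dang20,JL23} for nef divisors and \cite{HX23} for Lorentzian polynomials.

\begin{lemma}\label{lem:basic}
Consider a Lorentzian form of degree $r$, and let all classes below lie in $\cC$.
\begin{enumerate}
\item The sequence $(A^pB^{r-p})_{0\le p\le r}$ is log-concave.
\item For $0\le j\le r$,
\[
A^r\,(B_1\cdots B_j\cdot D_1\cdots D_{r-j})\le 2^{j(r-j)}(B_1\cdots B_j\cdot A^{r-j})(A^j\cdot D_1\cdots D_{r-j}).
\]
\item One has $B\le 2^{r-1}\dfrac{B\cdot A^{r-1}}{A^r}\,A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $r=2$. The form is negative semidefinite on $A^\perp$. So the orthogonal projection $B^\circ$ of $B$ to $A^\perp$ satisfies
\begin{equation}\label{eq:proj}
0\le-(B^\circ)^2=\frac{(A\cdot B)^2}{A^2}-B^2\le\frac{(A\cdot B)^2}{A^2}.
\end{equation}
This gives (1), for every $r$ by contraction. The Cauchy--Schwarz inequality for $B^\circ\cdot D^\circ$ gives $A^2(B\cdot D)\le2(A\cdot B)(A\cdot D)$.

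For general $r$, put $g(s,t)=B_1\cdots B_s\cdot D_1\cdots D_t\cdot A^{r-s-t}$. By the case $r=2$,
\[
g(s,t)\,g(s+1,t+1)\le 2\,g(s+1,t)\,g(s,t+1).
\]
Multiplying over $0\le s<j$ and $0\le t<r-j$ yields (2). Part (3) is the case $j=1$.
\end{proof}

\subsection{Variation of intersection ratios}

Fix a Lorentzian form of degree $r$, an integer $1\le q\le r-1$, and $K\ge1$. Let $A,U,U'\in\cC$ satisfy $K^{-1}U\le U'\le KU$, and put
\[
u_j\coloneqq U^jA^{r-j},\qquad \gamma\coloneqq\frac{\sqrt{u_{q-1}u_{q+1}}}{u_q}\le1 .
\]
In this subsection the implied constants depend only on $r$ and $K$.

\begin{lemma}\label{lem:Lip}
For every $B\in\cC$,
\[
\left|\frac{U^qA^{r-q-1}B}{U^qA^{r-q}}-\frac{U'^{\,q}A^{r-q-1}B}{U'^{\,q}A^{r-q}}\right|\lesssim\gamma\,\frac{B\cdot A^{r-1}}{A^r}.
\]
\end{lemma}

\begin{proof}
We replace $U'$ by $U$ one factor at a time. For $0\le s<q$, let $\langle\ ,\ \rangle$ be the contraction by $U^sU'^{\,q-1-s}A^{r-q-1}$. At the corresponding step the ratio changes by $\langle v,B\rangle$, where
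\[
v=\frac{U}{\langle U,A\rangle}-\frac{U'}{\langle U',A\rangle}.
\]
We have $\langle v,A\rangle=0$ and
\[
-\langle v,v\rangle\le\frac{2\langle U,U'\rangle}{\langle U,A\rangle\langle U',A\rangle}\lesssim\frac{u_{q+1}}{u_q^2}.
\]
Put $\beta=B\cdot A^{r-1}/A^r$. Lemma~\ref{lem:basic}(3) gives $\langle A,B\rangle\lesssim\beta\langle A,A\rangle$, and clearly $\langle A,A\rangle\lesssim u_{q-1}$. By the Cauchy--Schwarz inequality on $A^\perp$ and \eqref{eq:proj},
\[
\langle v,B\rangle^2\le-\langle v,v\rangle\frac{\langle A,B\rangle^2}{\langle A,A\rangle}\lesssim\gamma^2\beta^2 .
\]
Summing the $q$ changes proves the lemma.
\end{proof}

\begin{corollary}[{cf.~\cite[Proposition~2.4]{Hu26}}]\label{cor:cross}
If also $A'\in\cC$ and $K^{-1}A\le A'\le KA$, then
\[
\left|\log\frac{(U^qA^{r-q})(U'^{\,q}A'^{\,r-q})}{(U^qA'^{\,r-q})(U'^{\,q}A^{r-q})}\right|\lesssim\gamma .
\]
\end{corollary}

\begin{proof}
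For $0\le x\le1$ put $A_x=(1-x)A+xA'$, so that $A_x\asymp A$. Apply Lemma~\ref{lem:Lip} to $A_x$, with $B=A$ and with $B=A'$. It shows that the derivative of $\log(U^qA_x^{r-q})-\log(U'^{\,q}A_x^{r-q})$ is $O(\gamma)$. Now integrate over $x$.
\end{proof}

\section{Polynomial volume growth and the central form}\label{sec:central}

Let $f$ be a dominant rational self-map of $X$ with $\ell\ge1$. Put $c\coloneqq d-b$, so that $d=a+\ell+c$. From now on, implied constants depend only on $(X,H,f)$ unless we say otherwise.

\subsection{The orbit form}

Let $V$ be the real vector space with basis $(H_m)_{m\in\bZ}$. Let $\cC$ be the cone of nonzero combinations with nonnegative coefficients, and let $\tau$ be the shift $H_m\mapsto H_{m+1}$.

For $0\le m<n$, interpret $H_m$ as the pullback of $H$ to $\Gamma_n$ under the coordinate $f^m(x)$. The products $H_{m_1}\cdots H_{m_d}$ do not depend on $n$, because forgetting the last coordinate is a birational map $\Gamma_{n+1}\to\Gamma_n$. Forgetting the first coordinate has degree $\lambda_d$, so shifting all indices by one multiplies the product by $\lambda_d$. We use this rule to define the product for negative indices too.

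The classes $H_m$ are nef and big on the normalization of $\Gamma_n$, or on a K\"ahler resolution. Hence the resulting \emph{orbit form} on $V$ is Lorentzian by the Hodge index theorem; see \cite{DN06} and \cite[Proposition~2.2]{Hu26}. For $s\le t$ we have
\[
H_s^{d-i}H_t^i=\lambda_d^s\deg_i(f^{t-s}),\qquad \Vol(\Gamma_n)=S_n^d,\quad\text{where } S_n\coloneqq\sum_{m=0}^{n-1}H_m .
\]
Lemma~\ref{lem:basic}(2), with $A=H_s$ and with $A=H_t$, gives
\begin{equation}\label{eq:move}
\begin{aligned}
H_t^i\cdot W&\lesssim\deg_i(f^{t-s})\,H_s^i\cdot W,\\
H_s^{d-i}\cdot W'&\lesssim\lambda_d^{s-t}\deg_i(f^{t-s})\,H_t^{d-i}\cdot W'.
\end{aligned}
\end{equation}
Here $W$ and $W'$ are arbitrary products of elements of $\cC$ of the complementary degrees; compare the mixed degree estimates of Xie \cite{Xie}. In particular, $H_{m+1}\asymp H_m$ uniformly in $m$.

\begin{lemma}[{cf.~\cite[Theorem~1.5]{Hu26}}]\label{lem:break}
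One has $\deg_a(f^n)\asymp\deg_b(f^n)\asymp\Lambda^n$.
\end{lemma}

\begin{proof}
Let $i\in\{a,b\}$. The assertion is clear if $i$ is $0$ or $d$. Otherwise $\lambda_i^2>\lambda_{i-1}\lambda_{i+1}$. Apply Corollary~\ref{cor:cross} with $q=i$ and $(A,A',U,U')=(H_0,H_1,H_n,H_{n+1})$. It shows that the second differences of $n\mapsto\log\deg_i(f^n)$ decay exponentially. So this sequence differs from a linear one by a bounded amount, and the slope must be $\log\lambda_i$.
\end{proof}

\subsection{The central form}

For $s\le t$, put $w(s,t)\coloneqq\lambda_d^s\Lambda^{t-s}$. By Lemma~\ref{lem:break},
\begin{equation}\label{eq:w}
H_s^{d-a}H_t^a\asymp H_s^cH_t^b\asymp w(s,t).
\end{equation}
Define a Lorentzian form of degree $\ell$ by
\[
\Psi_{s,t}(D_1\cdots D_\ell)\coloneqq\frac{H_s^c\cdot D_1\cdots D_\ell\cdot H_t^a}{w(s,t)} .
\]
Fix $\eta>0$ such that $\lambda_i<\Lambda e^{-d\eta}$ for all $i\notin[a,b]$. For a class $A=\sum_{m=s}^tx_mH_m\in\cC$ supported in a given interval $[s,t]$, set
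\[
\theta_-(A)\coloneqq\sum_m x_me^{-\eta(m-s)},\qquad\theta_+(A)\coloneqq\sum_m x_me^{-\eta(t-m)} .
\]

\begin{lemma}\label{lem:window}
Let $s'\le s\le t\le t'$.
\begin{enumerate}
\item One has $\Psi_{s',t'}\lesssim\Psi_{s,t}$ on $\cC^\ell$.
\item If $A\in\cC$ is supported in $[s,t]$, then
\[
A^d\lesssim w(s,t)\,\theta_-(A)^c\,\theta_+(A)^a\,\Psi_{s',t'}(A^\ell).
\]
\end{enumerate}
In particular, $\Psi_{s',t'}(H_m^\ell)\asymp1$ whenever $s'\le m\le t'$.
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:break} and the two inequalities \eqref{eq:move}, with $i=a$ and $i=b$ respectively.

For (2), we first claim that
\begin{equation}\label{eq:ends}
H_{s'}^{d-a}A^a\lesssim w(s',t)\,\theta_+(A)^a,\qquad A^cH_t^b\lesssim w(s,t)\,\theta_-(A)^c .
\end{equation}
If $a=0$, the first inequality is contained in \eqref{eq:w}. Let $a\ge1$ and $s\le m_1\le\dots\le m_a\le t$. Use the first line of \eqref{eq:move} for $i=1,\dots,a-1$ to lower the largest indices, one step at a time, until all equal $m_1$. Since $\Lambda e^{-d\eta}>\lambda_0=1$, we get
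\begin{align*}
H_{s'}^{d-a}H_{m_1}\cdots H_{m_a}&\lesssim(\Lambda e^{-d\eta})^{m_a-m_1}\,w(s',m_1)\\
&\le w(s',t)\,e^{-d\eta(t-m_1)}\le w(s',t)\prod_{j=1}^ae^{-\eta(t-m_j)}.
\end{align*}
Expanding $A^a$ gives the first inequality of \eqref{eq:ends}.

The second inequality is contained in \eqref{eq:w} if $c=0$. Let $c\ge1$ and $s\le m_1\le\dots\le m_c\le t$. Raise the smallest indices, using the second line of \eqref{eq:move} for $i=d-1,\dots,b+1$. Since $\Lambda e^{-d\eta}>\lambda_d$, this gives
\[
H_{m_1}\cdots H_{m_c}H_t^b\lesssim(\Lambda e^{-d\eta}/\lambda_d)^{m_c-m_1}\,w(m_c,t)\le w(s,t)\,e^{-d\eta(m_c-s)},
\]
and we conclude by expanding $A^c$.

Now apply Lemma~\ref{lem:basic}(2), first to the orbit form and then to its contraction by $H_{s'}^c$:
\begin{align*}
A^d\,(H_{s'}^cH_t^b)&\lesssim(H_{s'}^cA^b)(A^cH_t^b),\\
(H_{s'}^cA^b)(H_{s'}^{d-a}H_{t'}^a)&\lesssim(H_{s'}^cA^\ell H_{t'}^a)(H_{s'}^{d-a}A^a).
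\end{align*}
Multiplying these inequalities and inserting \eqref{eq:w} and \eqref{eq:ends} proves (2). The last assertion is the case $s=t=m$, $A=H_m$ of (1) and (2).
\end{proof}

The next theorem removes the exponential growth from the problem. When $f$ has zero entropy, the form $\Psi$ is simply the orbit form.

\begin{theorem}\label{thm:central}
There is a Lorentzian form $\Psi$ of degree $\ell$ on $V$ with the following properties.
\begin{enumerate}
\item For each $\epsilon>0$ there is $C_\epsilon$ such that $H_m\le C_\epsilon e^{\epsilon|m-m'|}H_{m'}$ with respect to $\Psi$, for all $m,m'\in\bZ$.
\item $\Vol(\Gamma_n)\asymp\Lambda^n\,\Psi(S_n^\ell)$ for $n\ge1$.
\item $\deg_{a+i}(f^n)\asymp\Lambda^n\,\Psi(H_0^{\ell-i}H_n^i)$ for $n\ge0$ and $0\le i\le\ell$.
\item $\Psi$ is invariant under $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:window}(1) and a diagonal argument, a subsequence of $(\Psi_{-N,N})_{N\ge0}$ converges pointwise to a form $\Psi$. We have $\Psi(H_m^\ell)\asymp1$ uniformly in $m$. Any two elements of $\cC$ are bounded by multiples of each other for the orbit form, so $\Psi$ is positive on $\cC^\ell$. Thus $\Psi$ is Lorentzian, and Lemma~\ref{lem:window} holds with $\Psi$ in place of $\Psi_{s',t'}$.

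(1) Put $n=|m-m'|$, and apply Lemma~\ref{lem:window}(1) to the interval with endpoints $m$ and $m'$. It bounds $\Psi(H_mH_{m'}^{\ell-1})$ by a constant times $\deg_{a+1}(f^n)/\Lambda^n$ or $\deg_{b-1}(f^n)/\Lambda^n$. Both sequences are subexponential, so Lemma~\ref{lem:basic}(3) applies.

(2) On the interval $[0,n-1]$ we have $\theta_\pm(S_n)\lesssim1$. Lemma~\ref{lem:window} gives
\[
\Lambda^n\Psi(S_n^\ell)\lesssim H_0^cS_n^\ell H_{n-1}^a\le S_n^d\lesssim\Lambda^n\Psi(S_n^\ell).
\]

(3) Let $A\in\cC$ be supported in $[0,n]$. Write $\theta_\pm=\theta_\pm(A)$ and $A'=A+\theta_-H_0+\theta_+H_n$. By (1) with $\epsilon=\eta$, we have $A'\lesssim A$ with respect to $\Psi$. Also $\theta_\pm(A')\le3\theta_\pm$, because $e^{-\eta n}\theta_\mp\le\theta_\pm$. By Lemma~\ref{lem:window}(2),
\[
\theta_-^c\theta_+^a\Lambda^n\Psi_{0,n}(A^\ell)\le A'^{\,d}\lesssim\theta_-^c\theta_+^a\Lambda^n\Psi(A^\ell).
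\]
Together with Lemma~\ref{lem:window}(1), this shows that $\Psi_{0,n}(A^\ell)\asymp\Psi(A^\ell)$, uniformly in $A$ and $n$.

Take $A=H_0+xH_n$. For any Lorentzian form of degree $\ell$, log-concavity gives
\[
H_0^{\ell-i}H_n^i\le\inf_{x>0}x^{-i}(H_0+xH_n)^\ell\le2^\ell H_0^{\ell-i}H_n^i .
\]
Hence $\Psi(H_0^{\ell-i}H_n^i)\asymp\Psi_{0,n}(H_0^{\ell-i}H_n^i)=\deg_{a+i}(f^n)/\Lambda^n$.

(4) Fix $A,A'\in\cC$, and allow the constants to depend on them. For $s\le0\le t$, put
\[
R(s,t)=\Psi_{s,t}(A^\ell)/\Psi_{s,t}(A'^{\,\ell}).
\]
If $a=0$, this does not depend on $t$. If $a\ge1$, apply Corollary~\ref{cor:cross} to the contraction by $H_s^c$, with $q=a$, $U=H_t$ and $U'=H_{t-1}$. Here $u_j\asymp H_s^cH_0^{b-j}H_t^j$. So $u_a\asymp w(s,t)$, while \eqref{eq:move} gives $u_{a\pm1}\lesssim w(s,0)\deg_{a\pm1}(f^t)$. Therefore
\[
\left|\log\frac{R(s,t)}{R(s,t-1)}\right|\lesssim\frac{\sqrt{\deg_{a-1}(f^t)\deg_{a+1}(f^t)}}{\Lambda^t},
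\]
which tends to $0$ as $t\to\infty$, uniformly in $s$.

Similarly, $R$ does not depend on $s$ if $c=0$. If $c\ge1$, the contraction by $H_t^a$, with $q=c$, $U=H_s$ and $U'=H_{s-1}$, gives
\[
\left|\log\frac{R(s,t)}{R(s-1,t)}\right|\lesssim\frac{\sqrt{\deg_{b-1}(f^{|s|})\deg_{b+1}(f^{|s|})}}{\Lambda^{|s|}},
\]
which tends to $0$ as $s\to-\infty$, uniformly in $t$.

Thus $R(-N-1,N-1)/R(-N,N)\to1$. Since $\Psi_{-N,N}((\tau A)^\ell)=\Psi_{-N-1,N-1}(A^\ell)$, the quotient $\kappa=\Psi((\tau A)^\ell)/\Psi(A^\ell)$ does not depend on $A\in\cC$. From $\kappa^m\asymp\Psi(H_m^\ell)\asymp1$ we get $\kappa=1$. Polarization completes the proof.
\end{proof}

\section{Orbit averages and their successive ratios}\label{sec:averages}

In this section all products and all inequalities between classes refer to the central form $\Psi$, which we omit from the notation. Both are invariant under $\tau$. Put
\[
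M_n\coloneqq\frac1n\sum_{m=0}^{n-1}H_m .
\]

\subsection{A mean value inequality}

We enlarge $\cC$ by allowing infinite sums $\sum x_mH_m$ with nonnegative coefficients that decay exponentially in $|m|$. By Theorem~\ref{thm:central}(1), products of such sums converge absolutely. By truncation, the extended form is still Lorentzian and invariant.

The next lemma is proved by the Phragm\'en--Lindel\"of argument of \cite{Hu26}. We will apply it at every scale, so it is essential that its constant does not depend on $G$ or $N$.

\begin{lemma}\label{lem:poly}
Let $G\in\cC$ and $N\in\bZ$ satisfy $K^{-1}G\le\tau^NG\le KG$. Then
\[
\tau^{jN}G\le C(\ell,K)\,(1+|j|)^{2\ell-2}\,G\qquad\text{for all } j\in\bZ .
\]
\end{lemma}

\begin{proof}
After changing the sign of $N$, we may assume that $j\ge1$. Put $G_j=\tau^{jN}G$ and
\[
h_i(j)=\log\bigl(G^{\ell-i}G_j^i/G^\ell\bigr),\qquad 0\le i\le\ell .
\]
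Then $h_0=h_\ell=0$ and $h_i(1)\le\ell\log K$. Also $\limsup_j h_i(j)/j\le0$ by Theorem~\ref{thm:central}(1). For $0<i<\ell$, Corollary~\ref{cor:cross} applied to $(G_0,G_1,G_j,G_{j+1})$ gives
\begin{equation}\label{eq:second-diff}
2h_i(j)-h_i(j-1)-h_i(j+1)\le C_0\exp\Bigl(\frac{h_{i-1}(j)+h_{i+1}(j)}2-h_i(j)\Bigr),
\end{equation}
where $C_0$ depends only on $\ell$ and $K$. Choose $R\ge K^\ell$ with $R^2>C_0$. For $\epsilon>0$, consider
\[
F(i,j)=h_i(j)-2i(\ell-i)\log(Rj)-\epsilon j,\qquad 0\le i\le\ell,\quad j\ge1 .
\]
This function tends to $-\infty$ as $j\to\infty$. It is negative if $i\in\{0,\ell\}$ or $j=1$.

Suppose that $F$ takes a positive value. Then it has a maximum at some $(i,j)$ with $0<i<\ell$ and $j\ge2$. Comparing with $(i\pm1,j)$ gives
\[
2h_i(j)-h_{i-1}(j)-h_{i+1}(j)\ge4\log(Rj),
\]
so the right side of \eqref{eq:second-diff} is less than $j^{-2}$. Comparing with $(i,j\pm1)$ shows that the left side is at least $2\log\bigl(j^2/(j^2-1)\bigr)>j^{-2}$. This is a contradiction.

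Hence $F\le0$. Letting $\epsilon\to0$, we obtain $h_1(j)\le(2\ell-2)\log(Rj)$. We conclude by Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{proposition}[Mean value inequality]\label{prop:mean}
For all $n\ge1$ and $m\in\bZ$,
\[
H_m\lesssim(1+|m|/n)^{2\ell-2}M_n .
\]
Consequently, $\tau^mM_n\asymp M_n$ whenever $|m|\le n$.
\end{proposition}

\begin{proof}
We begin with the smoothed average
\[
A_n=\frac1n\sum_{m\in\bZ}e^{-|m|/n}H_m .
\]
Comparing coefficients shows that $e^{-1}A_n\le\tau^mA_n\le eA_n$ for $|m|\le n$. For these $m$, invariance gives $H_mA_n^{\ell-1}\asymp H_0A_n^{\ell-1}$. Averaging over $0\le m<n$ yields $H_0A_n^{\ell-1}\lesssim A_n^\ell$, so $H_0\lesssim A_n$ by Lemma~\ref{lem:basic}(3). Now apply Lemma~\ref{lem:poly} with $G=A_n$, $N=n$ and $K=e$. For all $m\in\bZ$ we obtain
\begin{equation}\label{eq:smooth}
H_m\lesssim\tau^mA_n\lesssim(1+|m|/n)^{2\ell-2}A_n .
\end{equation}

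By \eqref{eq:smooth}, there is an integer $R\ge1$, independent of $n$, such that the terms of $A_n$ with $|m|>Rn$ add up to at most $A_n/2$. Hence
\begin{equation}\label{eq:truncate}
\tau^{Rn}A_n\le\frac2n\sum_{m=0}^{2Rn}H_m .
\end{equation}

Suppose that $n>2R$, and put $n'=\lfloor(n-1)/(2R)\rfloor$. Then $n'\ge1$ and $n'\asymp n$, and \eqref{eq:truncate} gives $\tau^{Rn'}A_{n'}\lesssim M_n$. The first assertion follows from \eqref{eq:smooth} for $n'$, shifted by $Rn'$. If $n\le2R$, then $H_0\le2RM_n$, and it suffices to apply Lemma~\ref{lem:poly} with $G=H_0$ and $N=1$.

For $|m|\le n$, averaging the first assertion gives $\tau^{\pm m}M_n\lesssim M_n$. By invariance, this proves the second assertion.
\end{proof}

\subsection{The gaps between successive ratios}

For $1\le p\le\ell$, define
\[
\rho_p(n)\coloneqq\frac{M_n^pH_0^{\ell-p}}{M_n^{p-1}H_0^{\ell-p+1}} .
\]
By Lemma~\ref{lem:basic}(1), we have $\rho_1(n)\ge\dots\ge\rho_\ell(n)>0$.

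\begin{theorem}\label{thm:ratios}
The following hold uniformly in $n\ge1$.
\begin{enumerate}
\item $\Vol(\Gamma_n)\asymp\Lambda^nn^\ell\rho_1(n)\cdots\rho_\ell(n)$.
\item $\delta_i(n)\lesssim\rho_1(n)\cdots\rho_i(n)$ for $1\le i\le\ell$, and $\rho_1(n)\asymp\delta_1(n)\asymp\delta_{\ell-1}(n)$.
\item $\rho_\ell(n)\asymp1$, and $\rho_p(n)\lesssim n^2\rho_{p+1}(n)$ for $1\le p<\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\rho_1\cdots\rho_p\asymp M_n^pH_0^{\ell-p}$, so (1) is Theorem~\ref{thm:central}(2).

For $|m|\le n$, Proposition~\ref{prop:mean} gives $H_0^{\ell-i}H_m^i\lesssim\rho_1\cdots\rho_i$. Combine this with Theorem~\ref{thm:central}(3). Taking $m\ge0$ gives $\delta_i\lesssim\rho_1\cdots\rho_i$. Taking $i=1$ and $m\le0$, and using invariance, gives $\delta_{\ell-1}\lesssim\rho_1$. Conversely, expanding the averages gives
\[
\rho_1\asymp H_0^{\ell-1}M_n\lesssim\delta_1,\qquad\rho_1\asymp H_0^{\ell-1}\cdot\tau^{-n}M_n\lesssim\delta_{\ell-1}.
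\]
This proves (2).

For (3), put $u_q=H_0^qM_n^{\ell-q}$. By invariance and Proposition~\ref{prop:mean},
\begin{equation}\label{eq:homog}
H_m^qM_n^{\ell-q}\asymp u_q\qquad\text{for } 0\le m\le n \text{ and } 0\le q\le \ell.
\end{equation}
Averaging the case $q=1$ over $0\le m<n$ gives $u_0\asymp u_1$, that is, $\rho_\ell\asymp1$.

Now fix $1\le q<\ell$. Put $\gamma=\sqrt{u_{q-1}u_{q+1}}/u_q\le1$, and consider the linear functionals
\[
\varphi_m(B)=\frac{H_m^qM_n^{\ell-q-1}B}{H_m^qM_n^{\ell-q}} .
\]
Lemma~\ref{lem:Lip} and \eqref{eq:homog} show that
\[
|\varphi_j(H_m)-\varphi_{j+1}(H_m)|\lesssim\gamma\qquad\text{for } 0\le j,m<n .
\]
By \eqref{eq:homog} and log-concavity, we also have
\[
\varphi_m(H_m)\asymp\frac{u_{q+1}}{u_q}=\gamma^2\frac{u_q}{u_{q-1}}\le\gamma^2\frac{u_1}{u_0}\lesssim\gamma .
\]
Summing over $0\le j<m$, we find that $\varphi_0(H_m)\lesssim n\gamma$ for every $0\le m<n$. But the average of these $n$ numbers is $\varphi_0(M_n)=1$. Therefore $\gamma^{-2}\lesssim n^2$. For $q=\ell-p$ we have $\gamma^{-2}=\rho_p/\rho_{p+1}$, which proves (3).
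\end{proof}

\begin{remark}
A map $f$ of zero entropy is birational, and $\deg_{d-1}(f^m)=\deg_1(f^{-m})$. So Theorem~\ref{thm:ratios}(2) shows that $f$ and its inverse have the same degree growth:
\[
\max_{0\le m\le n}\deg_1(f^m)\asymp\max_{0\le m\le n}\deg_1(f^{-m}).
\]
\end{remark}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:all-n} and \ref{thm:gap}, and Corollary \ref{cor:five}}\label{sec:proofs}

We use the following examples from \cite{LOZ25,Hu22}; see also \cite[Lemma~3.6]{HJ26a}. Let $E$ be an elliptic curve. Let $g$ be the automorphism of a power of $E$ given by a unipotent Jordan matrix with blocks of sizes $\mu_1\ge\mu_2\ge\cdots$. Then
\begin{equation}\label{eq:abelian}
\deg_1(g^n)\asymp n^{2\mu_1-2},\qquad\plov(g)=\sum_j\mu_j^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all-n}]
Let $1\le i\le p\le\ell$. For $i'\le i<j$, Theorem~\ref{thm:ratios}(3) gives $\rho_j\gtrsim n^{-2(j-i')}\rho_{i'}$. Take the geometric mean over $1\le i'\le i$ and use Theorem~\ref{thm:ratios}(2). We obtain
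\[
\rho_j\gtrsim n^{-(2j-i-1)}\delta_i^{1/i}\qquad(i<j\le\ell).
\]
Since $\sum_{j=i+1}^p(2j-i-1)=p(p-i)$ and $\rho_j\gtrsim1$ for all $j$, it follows that
\[
\rho_1\cdots\rho_\ell\gtrsim\rho_1\cdots\rho_p\gtrsim n^{-p(p-i)}\delta_i^{p/i}.
\]
On the other hand, $\rho_{\ell-j}\lesssim\min\{n^{2j},\delta_1\}$ for $0\le j<\ell$. By Theorem~\ref{thm:ratios}(1), both volume estimates follow, and so does \eqref{eq:ip}.

We turn to sharpness. Let $\bk$ be uncountable and $1\le i\le p$. Let $g$ act on $Y=E^p$ by a single Jordan block. Fix a very ample divisor $H_Y$, and put $\Delta_n=\sum_{m=0}^{n-1}(g^m)^*H_Y$. By \eqref{eq:abelian} and Theorem~\ref{thm:ratios}, the ratios of $g$ satisfy $\rho_j(n)\asymp n^{2(p-j)}$. Hence
\begin{equation}\label{eq:Delta}
\Delta_n^i\cdot H_Y^{p-i}\asymp n^{i(2p-i)},\qquad\Delta_n^p\asymp n^{p^2}.
\end{equation}
Choose very general sections $\sigma_1,\sigma_1',\dots,\sigma_i,\sigma_i'$ of $H_Y$, and put $\phi_j=\sigma_j/\sigma_j'$. Define a birational self-map of $X=(\bP^1)^i\times Y$ by
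\[
f(z_1,\dots,z_i,y)=\bigl(\phi_1(y)z_1,\dots,\phi_i(y)z_i,\ g(y)\bigr).
\]
Let $T_j$ be the class of a fiber of $z_j$, and take $H=H_Y+\sum_jT_j$.

The iterate $f^n$ multiplies $z_j$ by $\prod_{m=0}^{n-1}\phi_j\circ g^m$. This is the quotient of two sections of $\Delta_n$, which span a pencil $\mathcal P_j$ on $Y$. Thus $T_j+\Delta_n-(f^n)^*T_j$ is effective on the graph of $f^n$. Intersection numbers of nef classes are monotone for the effective order, so
\[
\Vol(\Gamma_n)\le\Bigl(n\sum_jT_j+(in+1)\Delta_n\Bigr)^{i+p}\lesssim n^{i+p+p^2}.
\]
In particular $f$ has zero entropy, $\ell=i+p$, and $\plov(f)\le\ell+p^2$.

Next, restrict to a general fiber of $X\to(\bP^1)^i$. Let $B_j$ be the base locus of $\mathcal P_j$. Let $Z\subset Y$ be the intersection of general members of $\mathcal P_1,\dots,\mathcal P_i$ with $p-i$ general members of $|H_Y|$. Then $\deg_i(f^n)$ is at least the number of points of $Z$ outside $\bigcup B_j$, counted with multiplicity.

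Each $B_j$ is a finite union of sets $g^{-m}\{\sigma_j=0\}\cap g^{-m'}\{\sigma_j'=0\}$. As the sections are very general, any $r$ of the $B_j$ meet in codimension at least $2r$. Consider the points lying in exactly $r\ge1$ prescribed base loci. They form a set of dimension at most $p-2r$, on which the other $p-r$ linear systems have no base points. So $Z$ misses this set. Hence $Z$ is disjoint from $\bigcup B_j$, and
\[
\deg_i(f^n)\ge\Delta_n^i\cdot H_Y^{p-i}.
\]
By \eqref{eq:Delta}, $k_i\ge i(2p-i)$, so the right side of \eqref{eq:ip} is at least $\ell+p^2$. Therefore \eqref{eq:ip} is an equality, and
\begin{equation}\label{eq:example}
\ell=i+p,\qquad k_i=i(2p-i),\qquad\plov(f)=\ell+p^2 .
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:ratios} gives $0\le k\le2\ell-2$. We may therefore take $i=1$ and $p=\lfloor k/2\rfloor+1$ in \eqref{eq:ip}. For this $p$,
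\[
pk-p(p-1)=\sum_{j\ge0}\max\{k-2j,0\}=\frac{k(k+2)}4+\Bigl(p-\frac k2\Bigr)\Bigl(\frac k2+1-p\Bigr).
\]
The last product is nonnegative, which proves \eqref{eq:main}.

Theorem~\ref{thm:all-n} also gives
\[
\plov(f)\le\ell+\sum_{j=1}^{\ell-1}\min\{2j,k\}\le\ell^2,
\]
and the last inequality is strict if $k<2\ell-2$. If $k=2\ell-2$, then \eqref{eq:main} gives $\plov(f)\ge\ell^2$. This proves the equivalence.

For $k=2p-2$, a single Jordan block on $E^p$ gives equality in \eqref{eq:main}, by \eqref{eq:abelian}. For $k=2p-1$, the example \eqref{eq:example} with $i=1$ attains the first bound in dimension $p+1$. In both cases the dimension is the least $\ell$ with $k\le2\ell-2$. Taking the product with the identity of $\bP^1$ preserves $k$ and increases both $\ell$ and $\plov$ by one. This covers all larger $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The morphism $f$ is finite. So $f^*$ is an automorphism of $\mathsf N^1(X)_\bR$, or of $H^{1,1}(X,\bR)$, which preserves the ample or K\"ahler cone. Replacing $H$ by another class in this cone changes degrees and volumes by bounded factors.

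Let $\chi$ be the monic factor of the characteristic polynomial of $f^*$ formed by all roots outside $(0,\infty)$. It is positive on $[0,\infty)$. By P\'olya's theorem \cite[Section~2.24]{HLP}, the polynomial $\pi(z)=(1+z)^N\chi(z)$ has nonnegative coefficients for large $N$. We replace $H$ by $\pi(f^*)H$. Then the sequence $((f^*)^mH)_{m\in\bZ}$ satisfies a linear recurrence whose characteristic roots are positive real numbers.

The orbit form is the pullback of the intersection form of $X$ under $H_m\mapsto(f^*)^mH$. Hence
\[
\Phi(m_1,\dots,m_\ell)\coloneqq\Psi(H_{m_1}\cdots H_{m_\ell})
\]
satisfies the same recurrence in each variable. By Theorem~\ref{thm:central}(1), it grows subexponentially in both directions, so only the root $1$ contributes. Thus $\Phi$ is a symmetric polynomial. It is positive on $\bZ^\ell$ and invariant under simultaneous translation of the variables. For an automorphism acting unipotently, it is the dynamical intersection polynomial of \cite{HJ26a}.

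We now use the Riemann-sum argument of \cite[Theorem~3.12]{HJ26a}. Put $\Phi_p=\Phi(x_1,\dots,x_p,0,\dots,0)$. Since $\Phi_p$ is positive on $\bZ^p$, its top homogeneous part is nonnegative on $\bR^p$. So this part has even degree and positive integral over $[0,1]^p$. It follows that
\[
\rho_1(n)\cdots\rho_p(n)\asymp n^{-p}\sum_{0\le m_1,\dots,m_p<n}\Phi_p(m_1,\dots,m_p)\asymp n^{\deg\Phi_p}.
\]
Thus $\rho_p(n)\asymp n^{\alpha_p}$, where $\alpha_p=\deg\Phi_p-\deg\Phi_{p-1}$ is even. By Theorem~\ref{thm:ratios},
\begin{equation}\label{eq:alpha}
\alpha_1=k,\qquad\alpha_\ell=0,\qquad\alpha_p-\alpha_{p+1}\in\{0,2\},
\end{equation}
and $\Vol(\Gamma_n)\asymp n^{\plov(f)}\Lambda^n$ with
\[
\plov(f)=\ell+\deg\Phi=\ell+\sum_p\alpha_p .
\]
Setting $t_j=\#\{p:\alpha_p=2j\}$ proves the first assertion.

Suppose that $t_0=1$. Then $\deg\Phi_{\ell-2}<\deg\Phi$, so the top homogeneous part $\Phi^\Top$ vanishes when $x_{\ell-1}=x_\ell=0$. By translation invariance and symmetry, it vanishes on every hyperplane $x_i=x_j$. Being nonnegative, it is divisible by $\prod_{i<j}(x_i-x_j)^2$. Hence $\sum_p\alpha_p\ge\ell(\ell-1)$. By \eqref{eq:alpha}, this forces $\alpha_p=2(\ell-p)$ for all $p$. So $k=2\ell-2$ and $\plov(f)=\ell^2$.

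Suppose instead that $t_0\ge2$. Then \eqref{eq:alpha} gives $\alpha_p\le2(\ell-1-p)$ for $p<\ell$. Hence
\[
\plov(f)\le\ell+(\ell-1)(\ell-2)=(\ell-1)^2+1 .
\]
By \eqref{eq:alpha} again, equality holds exactly when $\alpha_1=2\ell-4$. The two cases together prove the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
The cases $k=0,6,8$ follow from Theorem~\ref{thm:gap}. For the others, keep the notation of its proof. For $|m|\le n$ we have $H_m\lesssim M_n\lesssim\rho_1(n)H_0$ with respect to $\Psi$. So $\Phi$ has degree at most $k$ in each variable. Put $v(x)=(1,x,\dots,x^k)$. There is a unique symmetric $\ell$-linear form $P$ on $\bR^{k+1}$ such that
\[
P(v(x_1),\dots,v(x_\ell))=\Phi^\Top(x_1,\dots,x_\ell).
\]
We also regard $P$ as a polynomial of degree $\ell$ in the coordinates $s_0,\dots,s_k$.

Translation invariance says that $P$ is a seminvariant of the binary form of degree $k$. That is, it is a highest weight vector for $\mathfrak{sl}_2$, and its weight is $\ell k-2\deg\Phi$; see \cite{Olver}. Thus $\deg\Phi\le\ell k/2$, as in \cite{HJ25}, and in case of equality $P$ is an $\mathrm{SL}_2$-invariant. For $k=2$ this gives $t_1\le2$, so $\plov(f)\in\{7,9\}$.

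Let $k=4$. We saw that $t_0\ge2$, so $(t_0,t_1,t_2)$ is $(3,1,1)$, $(2,2,1)$ or $(2,1,2)$. The corresponding values of $\plov(f)$ are $11$, $13$ and $15$. Suppose that the last case occurs. Then $\deg\Phi=10$, so $P$ is an invariant of degree $5$ of the binary quartic. The ring of these invariants is generated by
\[
I=s_0s_4-4s_1s_3+3s_2^2,\qquad J=s_0s_2s_4+2s_1s_2s_3-s_2^3-s_0s_3^2-s_1^2s_4 .
\]
So $P$ is a nonzero multiple of $IJ$. The multiple is positive, since $P\ge0$ and $I,J>0$ at $v(0)+v(1)+v(2)$.

For integers $x_3,x_4,x_5$, the Gram matrix of $P(\,\cdot\,,\,\cdot\,,v(x_3),v(x_4),v(x_5))$ in the basis $v(0),\dots,v(4)$ is
\[
\lim_{N\to\infty}N^{-10}\bigl(\Phi(Ni,Nj,Nx_3,Nx_4,Nx_5)\bigr)_{0\le i,j\le4}.
\]
Since $\Psi$ is Lorentzian, this form has no positive definite plane. Take $x_3=0$ and $x_4=1$, divide by $x_5^4$, and let $x_5\to\infty$. Writing $\partial_i=\partial/\partial s_i$, we conclude that the quadratic form
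\[
Q=(\partial_0+\dots+\partial_4)\,\partial_0\partial_4(IJ)
\]
has no positive definite plane. However,
\[
\partial_0\partial_4(IJ)=2\bigl(2s_0s_2s_4-s_1s_2s_3+s_2^3-s_0s_3^2-s_1^2s_4\bigr),
\]
so $Q(x,0,z,0,x)=2(2x^2+4xz+3z^2)$ is positive definite. This contradiction excludes the value $15$.

Finally, by \eqref{eq:abelian}, the seven partitions of $5$ realize the seven listed values on $E^5$.
\end{proof}

We close with two problems that our method leaves open. The first extends \cite[Question~5.3]{HJ26a} to arbitrary entropy.

\begin{question}\label{question}
Let $f$ be a dominant rational self-map of $X$ with $\ell\ge1$.
\begin{enumerate}
\item If $f$ is a morphism, is $\plov(f)=\sum_j\mu_j^2$ for some partition $\mu$ of $\ell$ with largest part $k/2+1$?
\item In general, is each $\rho_p(n)$ comparable to an integer power of $n$?
\end{enumerate}
\end{question}

The proofs above answer (1) affirmatively for $\ell\le5$ and for $k\in\{0,2,2\ell-4,2\ell-2\}$. By Theorem~\ref{thm:ratios}, an affirmative answer to (2) would imply that $k$ and $\plov(f)$ are always integers.

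\end{document}
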